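\documentclass[10pt]{amsart}
\usepackage{latexsym,amssymb,amsmath}

\theoremstyle{plain}
  \newtheorem{theorem}{Theorem}
  \newtheorem{proposition}[theorem]{Proposition}
  \newtheorem{lemma}[theorem]{Lemma}
  \newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
  \newtheorem{definition}[theorem]{Definition}
  \newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\newcommand\qbin[3]{\left[\begin{matrix} #1 \\ #2 \end{matrix} \right]_{#3}}
\newcommand\Hilb{\operatorname{Hilb}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\NN{\mathbb{N}}
\newcommand\CC{\mathbb{C}}
\newcommand\FF{\mathbb{F}}

\begin{document}
\title[$(q,t)$-Schur functions at negative $q$]
{$(q,t)$-Schur functions at negative $q$\\ and complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The conjecture of Fu, Reiner, Stanton and Thiem on the positivity of
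$(q,t)$-Schur functions at negative $q$ is proven. For either sign of $q$,
these functions are shown to be Hilbert series of complete intersections,
up to a signed monomial. The same holds with the powers of $q$ replaced by any
monotone or alternating orbit of an integer polynomial.
\end{abstract}

\maketitle

\section{The $(q,t)$-Schur function}

Let $\lambda=(\lambda_1,\ldots,\lambda_{n+1})$ be a partition with at most
$n+1$ parts, and encode it by the integers
\begin{equation}
\label{beads}
a_0<a_1<\cdots<a_n, \qquad a_j:=\lambda_{n+1-j}+j.
\end{equation}
For an integer $q$ with $|q|\ge 2$, the {\it principally specialized
$(q,t)$-Schur function} of Reiner and Stanton \cite{RS} is the quotient of
Vandermonde determinants
\begin{equation}
\label{schur-defn}
S_\lambda(1,t,\ldots,t^n)
=\frac{\det\big(t^{iq^{a_j}}\big)_{i,j=0}^n}{\det\big(t^{iq^{j}}\big)_{i,j=0}^n}
=\prod_{0\le i<j\le n}\frac{t^{q^{a_j}}-t^{q^{a_i}}}{t^{q^{j}}-t^{q^{i}}}.
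\end{equation}
It lifts to characteristic zero a specialization of Macdonald's seventh
variation on Schur functions \cite{Mac}, and it tends to the ordinary Schur
function $s_\lambda(1,q,\ldots,q^n)$ as $t\to1$. A single row gives the
$(q,t)$-binomial of \cite{RSW},
$$
S_{(n-k)}(1,t,\ldots,t^k)=\qbin{n}{k}{q,t}
=\prod_{i=0}^{k-1}\frac{1-t^{q^n-q^i}}{1-t^{q^k-q^i}}.
$$

For $q\ge2$, a tableau formula \cite{RS} shows that \eqref{schur-defn} lies in
$\NN[t]$. If $q$ is also a prime power, the invariant theory of $GL_n(\FF_q)$
explains this through Hilbert series when $\lambda$ is a row \cite{RSW} or has
the form $(m,1^k)$ \cite{RS}. Negative values of $q$ belong to the finite
unitary groups. Fu, Reiner, Stanton and Thiem \cite[Theorem 3]{FRST} proved that
for $q\le-2$ the coefficients of the $(q,t)$-binomial all have one sign, and
used this in a cyclic sieving theorem for unitary spaces. They conjectured
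\cite[Conjecture 13]{FRST} that for every $\lambda$,
\begin{equation}
\label{conjecture}
(-1)^{n|\lambda|-b(\lambda)}S_\lambda(1,t,\ldots,t^n)\in\NN[t,t^{-1}]
\qquad\text{for }q\le-2,
\end{equation}
where $b(\lambda)=\sum_i(i-1)\lambda_i$. At such $q$ the tableau formula has
terms of both signs.

Section~\ref{results-section} states a Hilbert series interpretation valid
for all $\lambda$ and both signs of $q$ (Theorem~\ref{mainth}), which proves
\eqref{conjecture}, and extends it to orbits of polynomials
(Theorem~\ref{orbitth}). Section~\ref{semigroup-section} reduces both results
to an extremal property of additive semigroups (Theorem~\ref{extremalth}).
Section~\ref{exchange-section} gives an exchange argument that settles positive
$q$, and Section~\ref{label-section} completes the proof for negative $q$.
Section~\ref{remarks-section} contains a further application and two questions.

\section{A Hilbert series interpretation}
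\label{results-section}

By a {\it complete intersection} with {\it weights} $w_1,\ldots,w_N$ and
{\it degrees} $d_1,\ldots,d_N$ we mean a graded ring
$$
\mathcal R=\CC[z_1,\ldots,z_N]/(f_1,\ldots,f_N),
$$
where $\deg z_i=w_i>0$ and the $f_i$ form a regular sequence of homogeneous
polynomials with $\deg f_i=d_i>0$. Such a ring is finite-dimensional, and
$$
\Hilb(\mathcal R,t)=\prod_{i=1}^N\frac{1-t^{d_i}}{1-t^{w_i}}\in\NN[t].
$$

\begin{theorem}
\label{mainth}
Let $q$ be an integer with $|q|\ge2$, and let $\lambda$ have at most $n+1$
parts. There is a complete intersection $\mathcal R$ with weights $|q^j-q^i|$
and degrees $|q^{a_j}-q^{a_i}|$, for $0\le i<j\le n$, and an integer $m$, such
that
$$
S_\lambda(1,t,\ldots,t^n)=
\begin{cases}
t^m\Hilb(\mathcal R,t)&\text{ if }q\ge2,\\
(-1)^{n|\lambda|-b(\lambda)}\,t^m\Hilb(\mathcal R,t)&\text{ if }q\le-2.
\end{cases}
$$
In particular, \eqref{conjecture} holds.
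\end{theorem}

For example, take $q=-3$, $n=2$ and $\lambda=(1)$. One weight cancels against one
degree, leaving the weights $8,12$ and the degrees $28,24$:
$$
\begin{aligned}
S_{(1)}(1,t,t^2)=\frac{(1-t^{28})(1-t^{24})}{(1-t^{8})(1-t^{12})}
&=1+t^8+t^{12}+t^{16}+t^{20}+t^{24}+t^{32}\\
&=\Hilb\big(\CC[z_1,z_2]/(z_1^2z_2,\ z_1^3-z_2^2),t\big).
\end{aligned}
$$

The proof uses only two features of the sequence $1,q,q^2,\ldots$.

\begin{definition}
A sequence $u=(u_0,u_1,u_2,\ldots)$ of distinct integers is an {\it orbit} if
\begin{equation}
\label{orbit-defn}
u_b-u_a\ \text{ divides }\ u_{b+1}-u_{a+1}\qquad\text{for all }a<b.
\end{equation}
It is {\it monotone} if $u_0<u_1<u_2<\cdots$, and {\it alternating} if
$$
\cdots<u_5<u_3<u_1<u_0<u_2<u_4<\cdots.
$$
Write $x(a,b):=|u_b-u_a|$.
\end{definition}

Condition \eqref{orbit-defn} holds whenever $u_{a+1}=f(u_a)$ for a polynomial $f$
with integer coefficients. Thus $u_a=a$, $u_a=q^a$ for $q\ge2$, and Sylvester's
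sequence $2,3,7,43,\ldots$ are monotone orbits, while $u_a=q^a$ for $q\le-2$ is an
alternating orbit.

\begin{theorem}
\label{orbitth}
Let $u$ be a monotone or alternating orbit, and let $0\le a_0<\cdots<a_n$ be
integers. Then there is a complete intersection with weights $x(i,j)$ and
degrees $x(a_i,a_j)$, for $0\le i<j\le n$. Consequently
\begin{equation}
\label{orbit-product}
\prod_{0\le i<j\le n}\frac{1-t^{x(a_i,a_j)}}{1-t^{x(i,j)}}\in\NN[t].
\end{equation}
\end{theorem}

At $t=1$, the integrality of \eqref{orbit-product} is an instance of Bhargava's
divisibility theorem for generalized factorials \cite{Bh}; see \cite{ACF} for
orbits. For $u_a=a$ the product is the ordinary principal specialization of
$s_\lambda$, up to a power of $t$. In that case a complete intersection with this
Hilbert series occurs in the work of Feigin, Frenkel and Rybnikov on opers
\cite{FFR}.

\begin{proof}[Proof of Theorem~\ref{mainth}, given Theorem~\ref{orbitth}]
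Take $u_a=q^a$. For $a<b$ one has
$$
t^{u_b}-t^{u_a}=\pm\, t^{\min(u_a,u_b)}\big(1-t^{x(a,b)}\big),
$$
where the sign is $-1$ if $q\ge2$, and $(-1)^{b+1}$ if $q\le-2$. Hence
\eqref{schur-defn} is \eqref{orbit-product} times a signed power of $t$. The sign
is $+1$ for $q\ge2$, and for $q\le-2$ it is $-1$ raised to the power
$$
\sum_{j=0}^n j(a_j-j)=\sum_{i=1}^{n+1}(n+1-i)\lambda_i=n|\lambda|-b(\lambda).
$$
\end{proof}

\section{Regular sequences and semigroups}
\label{semigroup-section}

A {\it semigroup} will mean a subset of $\NN=\{0,1,2,\ldots\}$ that contains $0$ and
is closed under addition. The following criterion is known. It was applied to
positivity problems by Gatzweiler, Levic\'an-Santib\'a\~nez and Yoshida \cite{GLY},
in the setting of Billey and Swanson \cite{BS}. Yang and Zhong \cite{YZ}, who trace
it to work of Bender and Spaenlehauer, combined it with Kneser's theorem to treat
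quotients of $q$-binomials. We include the short proof.

\begin{proposition}
\label{criterion}
Let $w_1,\ldots,w_N,d_1,\ldots,d_N$ be positive integers. If every semigroup
$\Gamma$ satisfies
$$
\#\{i:d_i\in\Gamma\}\ \ge\ \#\{i:w_i\in\Gamma\},
$$
then there is a complete intersection with these weights and degrees.
\end{proposition}

\begin{proof}
Let $V$ be the vector space of tuples $f=(f_1,\ldots,f_N)$ with $f_i$ homogeneous
of degree $d_i$. Fix a nonempty $I\subseteq\{1,\ldots,N\}$, and let
$T_I\subset\CC^N$ be the torus of points with support $I$. Apply the hypothesis to
the semigroup generated by $\{w_i\}_{i\in I}$. It shows that at least $|I|$ of the
$d_i$ are degrees of monomials in $\{z_i\}_{i\in I}$. So for $z\in T_I$, the
equation $f(z)=0$ imposes at least $|I|$ independent linear conditions on $f$,
and
$$
\dim\{(f,z)\in V\times T_I: f(z)=0\}\le\dim V.
$$
By homogeneity, each nonempty fiber of the projection from this set to $V$ has
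positive dimension. Its image is therefore not Zariski dense. As there are finitely
many $I$, a generic $f$ vanishes only at the origin. It is then a system of
parameters for the polynomial ring, and hence a regular sequence.
\end{proof}

Fix an orbit $u$ and a semigroup $\Gamma$. Make $\NN$ into a graph by declaring,
for $a\ne b$,
$$
a\sim b\quad\text{ if }\quad x(a,b)\in\Gamma.
$$
The {\it length} of this edge is $|b-a|$. Let $e(A)$ be the number of edges with
both ends in $A$. By Proposition~\ref{criterion}, Theorem~\ref{orbitth} follows from
the next result, whose proof occupies Sections~\ref{exchange-section}
and~\ref{label-section}.

\begin{theorem}
\label{extremalth}
If $u$ is a monotone or alternating orbit, then for every semigroup $\Gamma$ and
every $A\subset\NN$ with $n+1$ elements,
$$
e(A)\ge e(\{0,1,\ldots,n\}).
$$
\end{theorem}

\section{Removing straight hooks}
\label{exchange-section}

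Record the lengths of the edges going up and down from a vertex $c$:
$$
U_c:=\{d\ge1: c\sim c+d\},\qquad
\Delta_c:=\{d: 1\le d\le c,\ c-d\sim c\}.
$$
Both sets are taken to be empty for $c<0$. Note that $d\in U_c$ if and only if
$d\in\Delta_{c+d}$. If $d$ is the length of some edge, put
$$
\theta(d):=\min\{c:d\in U_c\},\qquad
\beta(d):=\theta(d)+d=\min\{c:d\in\Delta_c\},
$$
and otherwise put $\theta(d)=\beta(d)=\infty$.

When $u$ is monotone, call every edge {\it straight}. When $u$ is alternating, call
an edge straight if its length is even.

\begin{lemma}
\label{rules}
Let $u$ be a monotone or alternating orbit.
\begin{enumerate}
\item[(i)] One has $U_c\subseteq U_{c+1}$ and $\Delta_c\subseteq\Delta_{c+1}$, and
$U_c$ is closed under taking positive multiples.
\item[(ii)] Suppose $y\sim a$ is straight, with $y<a$. If $i\sim y$, and either
$i<y$ or this edge is not straight, then $i\sim a$. In particular,
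$$
D\in\Delta_c,\quad E\in U_c,\quad E\text{ even}
\qquad\Longrightarrow\qquad D+E\in\Delta_{c+E}.
$$
\item[(iii)] Suppose $u$ is alternating and $s$ is odd and positive. Then
$$
D\in\Delta_c,\quad D-s\in\Delta_c\cup\{0\}
\qquad\Longrightarrow\qquad s\in U_c,\quad D+s\in\Delta_{c+s}.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
{\sf Assertion (i).} By \eqref{orbit-defn}, $x(c,c+d)$ divides $x(c',c'+d)$ for all
$c'\ge c$. By telescoping it also divides $x(c,c+kd)$.

\vskip.1in
\noindent
{\sf Assertion (ii).} The hypotheses place $u_y$ between $u_i$ and $u_a$, so that
$x(i,a)=x(i,y)+x(y,a)$.

\vskip.1in
\noindent
{\sf Assertion (iii).} Put $i=c-D$, so that $x(i,c)$ and $x(i+s,c)$ lie in $\Gamma$.
By \eqref{orbit-defn}, $x(i+s,c+s)=k\,x(i,c)$ for some integer $k\ge1$. As $s$ is odd,
all of $u_0,\ldots,u_c$ lie weakly between $u_c$ and $u_{c+s}$. Therefore
\begin{equation}
\label{four-point}
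\begin{aligned}
x(c,c+s)&=x(i+s,c)+x(i+s,c+s)&&=x(i+s,c)+k\,x(i,c),\\
x(i,c+s)&=x(c,c+s)-x(i,c)&&=x(i+s,c)+(k-1)\,x(i,c),
\end{aligned}
\end{equation}
and both lie in $\Gamma$.
\end{proof}

Given $A=\{a_0<\cdots<a_n\}$, call its elements {\it beads}, and the other elements
of $\NN$ {\it holes}. A {\it hook} is an edge $y\sim a$ with $y$ a hole, $a$ a bead,
and $y<a$. (Under \eqref{beads} these correspond to some of the hooks of $\lambda$.)
Counting edges by their upper ends gives
\begin{equation}
\label{edge-count}
e(A)-e(\{0,\ldots,n\})=\sum_{j=0}^n\big(|\Delta_{a_j}|-|\Delta_j|\big)-\#\{\text{hooks}\}.
\end{equation}

\begin{lemma}
\label{exchange}
For every finite $A$ there is a set $A'$ with no straight hooks such that $|A'|=|A|$
and $e(A')\le e(A)$.
\end{lemma}

\begin{proof}
Suppose $A$ has a straight hook $y\sim a$. Choose it with $a$ as large as possible,
and then with $y$ as large as possible. We map the neighbors $i$ of $y$ in
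$A\setminus\{a\}$ injectively to neighbors of $a$ in $A$.
\begin{enumerate}
\item[$\bullet$] If $i<y$, or $i\sim y$ is not straight, send $i$ to itself, using
Lemma~\ref{rules}(ii).
\item[$\bullet$] Otherwise $y\sim i$ is a straight hook, so $y<i<a$. Send $i$ to
$i'=a-(i-y)$. By Lemma~\ref{rules}(i), $i'\sim a$ is a straight edge. Since $y<i'<a$,
the choice of $y$ forces $i'\in A$.
\end{enumerate}
Images of the second kind exceed $y$, and in the alternating case they have the parity
of $y$. So they differ from images of the first kind. Hence replacing $a$ by $y$ does
not increase $e(A)$. It decreases the sum of the elements of $A$, so the process can be
repeated only finitely often.
\end{proof}

For monotone $u$ this removes every hook. For alternating $u$ the hooks of odd length
remain, and the exchange does not apply to them, because adjacency is not transitive
along increasing paths. For instance, if $u_a=(-3)^a$ and $\Gamma$ is generated by $8$
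and $36$, then $0\sim2$ and $2\sim3$, but $x(0,3)=28\notin\Gamma$. We count these hooks
by labeling them.

\begin{proposition}
\label{labeling}
Let $u$ be alternating, and suppose that all hooks of $A$ have odd length. Then each hook
$y\sim a$ can be given a label in $\Delta_a$ so that
\begin{enumerate}
\item[(a)] hooks with the same bead have distinct labels, and
\item[(b)] the number of beads having a hook labeled $D$ is at most the number of holes
less than $\beta(D)$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{extremalth}, given Proposition~\ref{labeling}]
By Lemma~\ref{exchange} we may assume that there are no straight hooks. If $u$ is
monotone, then \eqref{edge-count} is nonnegative because $a_j\ge j$.

Let $u$ be alternating. For an edge length $D$, let $p_D$ be the number of beads that
are at least $\beta(D)$. The number of holes less than $\beta(D)$ is then
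$h_D=p_D-(n+1-\beta(D))$. So $D$ contributes
$$
p_D-\max(0,\,n+1-\beta(D))=\min(p_D,h_D)
$$
to the sum in \eqref{edge-count}. By Proposition~\ref{labeling}, at most $\min(p_D,h_D)$
hooks have the label $D$. Hence \eqref{edge-count} is again nonnegative.
\end{proof}

\section{Labeling the odd hooks}
\label{label-section}

This section proves Proposition~\ref{labeling}. Throughout, $u$ is alternating and
$r,s,s',d$ are odd positive integers.

The supply of labels comes from Lemma~\ref{rules}(iii). For $s\in U_c$, define
$$
T(c,s):=\text{the least positive multiple of $s$ not in }\Delta_c.
$$
This is weakly increasing in $c$, and
\begin{equation}
\label{next-multiple}
c<\beta(T(c,s))\le c+s.
\end{equation}
Indeed, \eqref{next-multiple} is clear if $T(c,s)=s$, and otherwise it is
Lemma~\ref{rules}(iii) with $D=T(c,s)-s$. Thus a new multiple of $s$ enters $\Delta_c$ at
least once in every $s$ steps. These multiples will label hooks whose lengths are divisible
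by $s$. The difficulty is that several values of $s$ may compete for one label, and we
first decide which of them gets it.

\subsection{Ownership of labels}
Nothing in this subsection depends on $A$.

\begin{definition}
Say that $s$ is {\it primitive at $c$} if $U_c$ contains $s$ but no proper divisor of $s$.
Say that $s$ is {\it available at $a$} if it is primitive at some $c$ with
$a-2s\le c\le a-s$. In that case let $c(a,s)$ be the largest such $c$, and put
$$
R(a,s):=T(c(a,s),s).
$$
An available $s$ is {\it live at $a$} if $c(a,s)=a-s$. An available $s$ {\it claims $D$
at $a$} if
$$
D\text{ is a positive multiple of }s,\qquad D\le R(a,s),\qquad\beta(D)\ge\theta(s).
$$
\end{definition}

By \eqref{next-multiple}, every number claimed at $a$ lies in $\Delta_a$, and an available
$s$ always claims $R(a,s)$.

\begin{lemma}
\label{chain}
Let $s$ be primitive at $c$, let $s'$ be primitive at $c'$, and let $D$ be a positive common
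multiple of $s$ and $s'$. Suppose that, in the open interval $(D/2,D)$, all multiples of $s$
lie in $\Delta_c$ and all multiples of $s'$ lie in $\Delta_{c'}$. Then one of $s,s'$ divides
the other.
\end{lemma}

\begin{proof}
If not, write $s=gv$ and $s'=gw$ with $v,w\ge3$ odd and coprime. Choose $i$ with
$1\le i\le(w-1)/2$ and $iv=jw\pm1$ for some integer $j$. Then $j\ge1$, and both $iv$ and
$jw$ are less than $vw/2$. Since $D\ge gvw$, the numbers $D-is$ and $D-js'$ lie in
$(D/2,D)$, and hence in $\Delta_{\max(c,c')}$. They differ by the odd number $g$, so
$g\in U_{\max(c,c')}$ by Lemma~\ref{rules}(iii). This contradicts the primitivity of $s$ or
of $s'$.
\end{proof}

In particular, the numbers that ever claim a given $D$ are totally ordered by divisibility.
Define the {\it owner of $D$ at $a$} to be the least $s$, if any, that claims $D$ at some
$a'\le a$. Ownership has two properties.
\begin{enumerate}
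\item[(O1)] If $a\le a'$, the owner of $D$ at $a'$ divides the owner of $D$ at $a$.
\item[(O2)] If $s$ claims $D$ at $a$ and $D\ne R(a,s)$, then $s$ owns $D$ at $a$.
\end{enumerate}
The first is immediate. For the second, $D<R(a,s)$ gives $\beta(D)\le c(a,s)$. A proper
divisor $r$ of $s$ has $\theta(r)>c(a,s)$, and so never claims $D$.

\begin{definition}
An available $s$ is {\it secure at $a$} if it owns $R(a,s)$ at $a$, and hence owns everything
that it claims at $a$. Say that $s$ {\it covers $d$ at $a$} if
\begin{enumerate}
\item[$\bullet$] $s$ is secure at $a$,
\item[$\bullet$] $s$ divides $d$ and $d\le R(a,s)$, and
\item[$\bullet$] either $s$ is live at $a$, or $d\ne s$.
\end{enumerate}
\end{definition}

The next lemma allows a divisor of $s$ to take over from $s$.

\begin{lemma}
\label{descent}
Fix $a$ and $d$, and let $y$ be an integer or $-\infty$. Suppose $s$ satisfies
\begin{equation}
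\label{front}
s\in U_{a-2s},\quad\text{and}\quad
\beta(D)\le\max(a-2s,\ y+D)\ \text{ for all positive multiples $D<d$ of $s$}.
\end{equation}
Then every proper divisor $r$ of $s$ lying in $U_{a-2s}$ satisfies \eqref{front} with $r$
in place of $s$.
\end{lemma}

\begin{proof}
Clearly $r\in U_{a-2r}$. Let $D<d$ be a positive multiple of $r$. If $D\le2s-2r$, then
$D\in U_{a-2s}$ gives $\beta(D)\le a-2r$. Otherwise write $D=D_0+E$, where $D_0$ is the
largest multiple of $s$ that is at most $D$ and has the parity of $D$. Then $D_0>0$, and
$E$ is an even multiple of $r$ with $0\le E\le2s-2r$. Put $c=\max(a-2s,y+D_0)$. We have
$D_0\in\Delta_c$, and $E\in U_c$ unless $E=0$. So Lemma~\ref{rules}(ii) gives
$$
\beta(D)\le c+E\le\max(a-2r,\ y+D).
$$
\end{proof}

Starting from $s$ as in \eqref{front}, apply Lemma~\ref{descent} for as long as the current
$s$ is not primitive at $a-2s$. We call this {\it descending} from $s$. It ends with a
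divisor of $s$ that satisfies \eqref{front} and is available at $a$.

\begin{lemma}
\label{cover}
In each of the following cases, $d$ is covered at $a$.
\begin{enumerate}
\item[(i)] Some proper divisor $s$ of $d$ claims a number $D\ge d$ at some $a'\le a$.
\item[(ii)] The number $d$ is live at $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), induct on $s$. Put $c'=c(a',s)$, so that $c'\le a-s$ and all positive multiples of
$s$ below $d$ lie in $\Delta_{c'}$. We first find a divisor $r$ of $s$ that is available at
$a$ and has $R(a,r)\ge d$. If $c'\ge a-2s$, take $r=s$. Otherwise \eqref{front} holds with
$y=-\infty$, and descending from $s$ produces $r$.

If $r$ is secure at $a$, then it covers $d$. If not, the owner of $R(a,r)$ at $a$ is a proper
divisor of $r$, to which the inductive hypothesis applies.

For (ii), if $d$ is secure then it covers itself. If not, (i) applies to the owner of
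$R(a,d)$.
\end{proof}

\subsection{Hooks that are not covered}
Now let $A$ be as in Proposition~\ref{labeling}. For a bead $a$, let $H_a$ be the set of
lengths of the hooks $y\sim a$. The absence of even hooks says that
\begin{equation}
\label{closed}
\text{if $y$ is a hole and $E\in U_y$ is even, then $y+E$ is a hole.}
\end{equation}

\begin{lemma}
\label{uncovered}
Suppose $d\in H_a$ is not covered at $a$. Then there is an $s$, available but not live at $a$,
with
$$
d=R(a,s)+s\ge3s,\qquad s\in U_{a-3s},\qquad 3s\in H_a,
$$
and such that, if $d=3s$, then $s$ is the least divisor of $d$ in $U_{a-d}$.
\end{lemma}

\begin{proof}
Put $y=a-d$, and let $s_0$ be the least divisor of $d$ in $U_y$. If $s_0=d$, then $d$ is live at
$a$, contrary to Lemma~\ref{cover}(ii). So $d\ge3s_0$. All positive multiples of $s_0$ lie in
$U_y$, and hence $s_0$ satisfies \eqref{front} for this $y$.

Descend from $s_0$. We claim that at every stage $s\in U_{a-3s}$, and that $a-s$ and $a-3s$ are
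holes. For $s_0$ this follows from $s_0\in U_y$ and \eqref{closed}. In a step from $s$ to $r$
we have $3r\le s$ and $r\in U_{a-2s}\subseteq U_{a-s}\subseteq U_{a-3r}$, so the claim for $r$
follows by applying \eqref{closed} to the hole $a-s$.

Let $s$ be the final value. The claim gives $3s\in H_a$. By \eqref{front}, the positive
multiples of $s$ up to $d-2s$ lie in $\Delta_{a-2s}$, so $R(a,s)\ge d-s$. Lemma~\ref{cover}(i)
excludes $R(a,s)\ge d$, and thus $R(a,s)=d-s$. Since \eqref{front} also gives
$d-s\in\Delta_{a-s}$, the number $s$ is not live. Finally, if $d=3s$, then $3s\ge3s_0$ forces
$s=s_0$.
\end{proof}

\subsection{Choosing the labels}
Condition (b) of Proposition~\ref{labeling} will be checked with the following notion.
A {\it witness} for $(a,s,D)$ is a set of at least
$$
\left\lfloor\frac{a-\beta(D)}{2s}\right\rfloor+1
$$
holes $y<\beta(D)$, such that $y\equiv a+s\bmod 2s$ and $U_y$ contains no proper divisor of
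$s$. The displayed number counts the integers in $[\beta(D),a]$ that are congruent to $a$
modulo $2s$.

\begin{lemma}
\label{witness}
Let $s$ be available at a bead $a$, and let $K\subseteq H_a$ consist of $h\ge1$ multiples of $s$.
Assume that $s\notin K$ unless $s$ is live at $a$. If
$$
c(a,s)-(h-1)s<\beta(D)\le a,
$$
then $(a,s,D)$ has a witness.
\end{lemma}

\begin{proof}
For $d\in K$ the hole $a-d$ is congruent to $a+s$ modulo $2s$. It is at most $c(a,s)$, so
$U_{a-d}$ contains no proper divisor of $s$. Put $m=\lfloor(a-\beta(D))/s\rfloor$. Then
$a-d<\beta(D)$ exactly when $d>ms$, so we need $\lfloor m/2\rfloor+1$ elements of $K$ exceeding
$ms$. This is clear for $m=0$, so let $m\ge1$.

If $s$ is live, then $h\ge m+1$, and at most $\lceil m/2\rceil$ elements of $K$ are $\le ms$.
If $s$ is not live, then $c(a,s)\ge a-2s$ gives $h\ge m$, and at most $\lceil m/2\rceil-1$
elements of $K$ are $\le ms$. In both cases enough elements remain.
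\end{proof}

Fix a bead $a$. {\it Assign} each $d\in H_a$ to one of its divisors $s$: to a number covering $d$
at $a$ if there is one, and otherwise to a number provided by Lemma~\ref{uncovered}. Let $K$ be the
set of lengths assigned to a given $s$. Suppose that $h=|K|\ge1$, and abbreviate $c=c(a,s)$ and
$R=R(a,s)$. We label the hooks at $a$ with lengths in $K$ according to three cases.

\vskip.1in
\noindent
{\sf Case 1.} $s$ is secure at $a$.

Here $K$ consists of odd multiples of $s$ that are at most $R+s$, and $s\notin K$ unless $s$ is live.

If $\theta(s)\le c-(h-1)s$, use the labels
$$
T(c,s),\ T(c-s,s),\ \ldots,\ T(c-(h-1)s,s)
$$
in any order. They are distinct by \eqref{next-multiple}.

If $\theta(s)>c-(h-1)s$, label each $d\in K$ by one of $d-s,\,d$ that $s$ claims at $a$. For $d=s$
take $s$, and for $d=R+s$ take $R$. For $3s\le d\le R$ such a choice exists because, by
Lemma~\ref{rules}(iii), $d-s$ and $d$ cannot both lie in $\Delta_{\theta(s)-1}$. The labels are
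distinct because the pairs $\{d-s,d\}$ are disjoint.

Either way, every label $D$ is claimed by $s$ at $a$, hence owned by $s$ at $a$, and satisfies
$\beta(D)>c-(h-1)s$. By Lemma~\ref{witness}, $(a,s,D)$ has a witness.

\vskip.1in
\noindent
{\sf Case 2.} $s$ is not secure at $a$, and $H_a$ contains at least two multiples of $s$ other than $s$.

Since $s$ covers nothing, it comes from Lemma~\ref{uncovered}, and $K=\{R+s\}$. Use the label
$D=T(a-3s,s)$. By \eqref{next-multiple},
$$
\theta(s)\le a-3s<\beta(D)\le a-2s\le c.
$$
So $s$ claims $D$ at $a$ and $D\ne R$, and $s$ owns $D$ at $a$ by (O2). A witness for $(a,s,D)$ needs
two holes. The holes of the two given hooks will do, since they are at most $a-3s$.

\vskip.1in
\noindent
{\sf Case 3.} $s$ is not secure at $a$, and $H_a$ contains only one multiple of $s$ other than $s$.

By Lemma~\ref{uncovered} we have $K=\{3s\}$, the length $3s$ is not covered at $a$, and $s$ is the least
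divisor of $3s$ in $U_y$, where $y=a-3s$. In particular $s$ is primitive at $y$. Call the hook $y\sim a$
{\it exceptional}, and give it the label
$$
M:=\text{the least multiple of $s$ that is at least $3s$ and is not in }\Delta_y.
$$
Then $\beta(M)>y$. We check that $M\in\Delta_a$. This is clear if $M=3s$. If $M=4s$, apply
Lemma~\ref{rules}(iii) to $2s,3s\in\Delta_{y+2s}$. If $M\ge5s$, apply it to $M-2s,M-s\in\Delta_y$.

\vskip.1in
Call the hooks in Cases 1 and 2 {\it regular}. An exceptional hook uses a label that $s$ does not own,
and the next lemma shows that this does no harm.

\begin{lemma}
\label{exceptional}
Let $y\sim a$ be an exceptional hook with length $3s$ and label $M$.
\begin{enumerate}
\item[(i)] If $r$ claims $M$ at $a'$, then either $r$ is a proper multiple of $s$, or $r$ divides $3s$
and $a'>a$.
\item[(ii)] No other exceptional hook with label $M$ has bead $a$ or hole $y$.
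\end{enumerate}
\end{lemma}

\begin{proof}
If $M\ge4s$, then the multiples of $s$ in $(M/2,M)$ are at least $3s$, and so lie in $\Delta_y$. In that
case $s$ satisfies the hypothesis of Lemma~\ref{chain}, with $c=y$ and $D=M$.

\vskip.1in
\noindent
{\sf Assertion (i).} If $M=3s$, then $r$ divides $3s$. If $M\ge4s$, then one of $r,s$ divides the other
by Lemma~\ref{chain}. So $r$ is either a proper multiple of $s$ or a proper divisor of $3s$. In the latter
case $a'>a$, since otherwise $3s$ would be covered at $a$ by Lemma~\ref{cover}(i).

\vskip.1in
\noindent
{\sf Assertion (ii).} Two hooks with a common bead or a common hole have different lengths. By symmetry we
may assume that the other hook has length $3s'<3s$. Then $M\ge4s'$. We claim that $s'$ divides $3s$. This is
clear if $M=3s$, and otherwise it follows from Lemma~\ref{chain}. If the hooks shared their bead, then $H_a$
would contain the two multiples $3s'$ and $3s$ of $s'$, contrary to Case 3 for $s'$. If they shared their hole,
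then $s'$ would be a divisor of $3s$ in $U_y$ smaller than $s$, which is also impossible.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{labeling}]
{\sf Assertion (a).} Regular hooks at $a$ assigned to the same $s$ have distinct labels by construction.
Those assigned to different numbers have labels with different owners at $a$. Exceptional hooks at $a$ have
distinct labels by Lemma~\ref{exceptional}(ii).

Suppose that an exceptional hook of length $3s$ has the same bead $a$ and the same label as a regular hook
assigned to $r$. Then $r$ claims this label at $a$, so $r$ is a proper multiple of $s$ by
Lemma~\ref{exceptional}(i). The two lengths are then distinct multiples of $s$ in $H_a\setminus\{s\}$,
contrary to Case 3.

\vskip.1in
\noindent
{\sf Assertion (b).} Fix $D$. For a bead $a$ with a regular hook labeled $D$, let $s_a$ be the number to which
that hook is assigned. Then $s_a$ claims and owns $D$ at $a$, and $(a,s_a,D)$ has a witness $W_a$. Put
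$$
B_a:=\{a'\in A:\ \beta(D)\le a'\le a,\ \ a'\equiv a\bmod 2s_a\},
$$
so that $a\in B_a$ and $|B_a|\le|W_a|$. Go through these beads in decreasing order, and call $a$ a {\it leader}
if it does not lie in $B_{a'}$ for any leader $a'>a$. The sets $B_a$ of the leaders contain all beads with a
regular hook labeled $D$.

The witnesses of two leaders $a<a'$ are disjoint. Indeed, $s_a$ is an odd multiple of $s_{a'}$ by (O1). So,
modulo $2s_{a'}$, the elements of $W_a$ are congruent to $a+s_{a'}$ and those of $W_{a'}$ to $a'+s_{a'}$.
These classes differ because $a\notin B_{a'}$.

It remains to count the exceptional hooks $y\sim a$ labeled $D$ whose bead $a$ lies in $B_{a'}$ for no leader
$a'$. Their holes are less than $\beta(D)$, and are distinct by Lemma~\ref{exceptional}(ii). We claim that such
a hole $y=a-3s$ lies in the witness of no leader. Suppose that $y\in W_{a'}$, and put $r=s_{a'}$. Since $s\in U_y$,
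the definition of a witness shows that $r$ is not a proper multiple of $s$. By Lemma~\ref{exceptional}(i), $r$
divides $3s$ and $a'>a$. Then
$$
a=y+3s\equiv y+r\equiv a'\pmod{2r},
$$
so $a\in B_{a'}$, a contradiction.

Thus the witnesses of the leaders, together with the holes of these exceptional hooks, supply at least as many
distinct holes below $\beta(D)$ as there are beads with a hook labeled $D$.
\end{proof}

This completes the proof of Theorem~\ref{extremalth}, and with it the proofs of Theorems~\ref{orbitth}
and~\ref{mainth}.

\section{Remarks and further questions}
\label{remarks-section}

\subsection{Explicit equations}
The equations in Proposition~\ref{criterion} are generic, but sometimes simple ones exist. Let $q=-p\le-2$,
give $z_j$ the weight $|q^k-q^j|$ for $0\le j<k$, and set $z_{-1}=0$ and $z_k=1$. By \eqref{four-point},
$$
f_j:=z_{j-1}^{\,p}-z_j^{\,p-1}z_{j+1},\qquad 0\le j<k,
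$$
is homogeneous of degree $|q^{k+1}-q^j|$. The $f_j$ have no common zero besides the origin: if $j$ is least with
$z_j\ne0$, then $f_j=0$ forces $z_{j+1}=0$, so $j+1<k$, and then $f_{j+1}=0$ forces $z_j=0$. Hence, up to a signed
monomial, $\qbin{k+1}{k}{q,t}$ is the Hilbert series of $\CC[z_0,\ldots,z_{k-1}]/(f_0,\ldots,f_{k-1})$. The example
after Theorem~\ref{mainth} is the case $p=3$, $k=2$.

\begin{question}
When $-q$ is a prime power, can a ring with the weights and degrees of Theorem~\ref{mainth} be constructed from a
finite unitary group?
\end{question}

\subsection{Lucas analogues}
Fix positive integers $\alpha,\gamma$, and define a Lucas sequence by $\{0\}=0$, $\{1\}=1$ and
$\{m\}=\alpha\{m-1\}+\gamma\{m-2\}$, as in \cite{SS}. The choice $\alpha=\gamma=1$ gives the Fibonacci numbers.

\begin{corollary}
For all integers $0\le a_0<\cdots<a_n$, the product
$$
\prod_{0\le i<j\le n}\frac{1-t^{\{a_j-a_i\}}}{1-t^{\{j-i\}}}
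$$
is the Hilbert series of a complete intersection, and so lies in $\NN[t]$.
\end{corollary}

\begin{proof}
For $l,m\ge1$ one has $\{l+m\}=\{l+1\}\{m\}+\gamma\{l\}\{m-1\}$. So if $\Gamma$ is a semigroup, the set of $m$ with
$\{m\}\in\Gamma$ is also a semigroup. Apply Theorem~\ref{extremalth} to it with $u_a=a$, and then use
Proposition~\ref{criterion}.
\end{proof}

For the Fibonacci numbers and a single row, this recovers the positivity of the $q$-Fibonomials of Bergeron,
Ceballos and K\"ustner \cite{BCK}.

\subsection{Other orbits}
The relative order of the $u_a$ enters the proof only through parts (ii) and (iii) of Lemma~\ref{rules}. A general
orbit may move left and right in an irregular pattern, and then the parity of a length no longer tells which of
those two rules applies.

\begin{question}
Does Theorem~\ref{orbitth} hold for every infinite orbit of a polynomial with integer coefficients?
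\end{question}

\begin{thebibliography}{99}

\bibitem{ACF} D. Adam, J.-L. Chabert and Y. Fares,
Subsets of $\ZZ$ with simultaneous orderings,
{\it Integers} {\bf 10} (2010), 437--451.

\bibitem{BCK} N. Bergeron, C. Ceballos and J. K\"ustner,
Elliptic and $q$-analogs of the Fibonomial numbers,
{\it SIGMA} {\bf 16} (2020), 076.

\bibitem{Bh} M. Bhargava,
The factorial function and generalizations,
{\it Amer. Math. Monthly} {\bf 107} (2000), 783--799.

\bibitem{BS} S. C. Billey and J. P. Swanson,
Cyclotomic generating functions,
{\it Electron. J. Combin.} {\bf 31} (2024).

\bibitem{FFR} B. Feigin, E. Frenkel and L. Rybnikov,
Opers with irregular singularity and spectra of the shift of argument subalgebra,
{\it Duke Math. J.} {\bf 155} (2010), 337--363.

\bibitem{FRST} S. Fu, V. Reiner, D. Stanton and N. Thiem,
The negative $q$-binomial,
{\it Electron. J. Combin.} {\bf 19} (2012); arXiv:1108.4702.

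\bibitem{GLY} M. Gatzweiler, F. Levic\'an-Santib\'a\~nez and A. Yoshida,
Cyclotomic generating functions, empty weighted complete intersections and positivity,
arXiv:2603.22226.

\bibitem{Mac} I. G. Macdonald,
Schur functions: theme and variations,
{\it S\'em. Lothar. Combin.} {\bf 28} (1992), 5--39.

\bibitem{RS} V. Reiner and D. Stanton,
$(q,t)$-analogues and $GL_n(\FF_q)$,
{\it J. Algebraic Combin.} {\bf 31} (2010), 411--454; arXiv:0804.3074.

\bibitem{RSW} V. Reiner, D. Stanton and D. White,
The cyclic sieving phenomenon,
{\it J. Combin. Theory Ser. A} {\bf 108} (2004), 17--50.

\bibitem{SS} B. E. Sagan and C. D. Savage,
Combinatorial interpretations of binomial coefficient analogues related to Lucas sequences,
{\it Integers} {\bf 10} (2010), 697--703.

\bibitem{YZ} S. Yang and Y. Zhong,
Positivity of polynomial quotients of $q$-binomial coefficients,
arXiv:2611.38489.

\end{thebibliography}

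\end{document}
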